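\documentclass[amsthm]{elsart}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand\C{\mathbb{C}}
\newcommand\Z{\mathbb{Z}}
\newcommand\CP{\mathbb{CP}}
\newcommand\cG{\mathcal{G}}
\newcommand\cD{\mathcal{D}}
\newcommand\rd{\mathrm{d}}

\begin{document}
\begin{frontmatter}
\title{Finiteness of spectra of integrable homogeneous polynomial potentials
beyond the generic case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study natural Hamiltonian systems with $n>1$ degrees of freedom and a
homogeneous polynomial potential of degree $k>2$. Przybylska showed that generic
integrable potentials have only finitely many Kovalevskaya spectra, and
conjectured that genericity is not needed. We prove finiteness, with an explicit
bound, for all potentials whose gradient map has no fixed point on the singular
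locus. Singularities of any type and dimension are allowed, and nothing is
assumed about the multiplicity of Darboux points. The key step is that the
Darboux points of every integrable potential form a smooth scheme. We also show
that the unrestricted conjecture fails for all $n>2$ and $k>2$.
\end{abstract}
\end{frontmatter}

\section{Introduction}
\label{sec:intro}

In a mechanical model with parameters, additional conservation laws appear only
exceptionally, and locating the exceptions is a basic problem. The oldest
approach prescribes the form of a first integral and solves the resulting
partial differential equations \cite{Hietarinta}. The Painlev\'e test \cite{RGB}
needs no such ansatz, but it is not a proved necessary condition for
integrability. Rigorous conditions are supplied by the theories of Ziglin
\cite{Ziglin} and of Morales-Ruiz and Ramis \cite{MR}, which examine the
variational equations along a particular solution. Morales-Ruiz, Ramis and
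Sim\'o \cite{MRS} extended them to variational equations of every order.

These theories are especially effective for Hamiltonians
\begin{equation}
\label{eq:ham}
H=\frac12\sum_{i=1}^n p_i^2+V(q),\qquad q,p\in\C^n,
\end{equation}
where $V\neq0$ is a homogeneous polynomial of degree $k>2$. Each non-zero
solution of $V'(d)=d$ defines a Darboux point and a straight-line motion.
Integrability forces the eigenvalues of $V''(d)$ into an explicit, but infinite,
list \cite{MR}. The collection of these eigenvalues over all Darboux points is
called the spectrum of $V$.

Maciejewski and Przybylska \cite{MP} found, for $n=2$, a relation between the
eigenvalues at different Darboux points. Przybylska \cite{P07} obtained such
relations for all $n$ from a theorem of Guillot \cite{Guillot}. She deduced that,
for fixed $n$ and $k$, the \emph{generic} integrable potentials have finitely many
spectra (see Remark~\ref{rem:count} for the formulation). Here generic means two
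things: $V'$ vanishes only at the origin, and all Darboux points are simple. She
conjectured that finiteness holds with no assumption at all.

Each of the two conditions has since been weakened in special situations. The
relations were extended to certain mildly degenerate zeros of $V'$, still for
simple Darboux points, and the case $n=k=3$ was analysed in detail
\cite{P09a,P09b}. Combot \cite{Combot} proved that for $n=2$ a multiple Darboux
point of an integrable potential forces rotational symmetry. He left higher
dimensions aside, noting that the remaining eigenvalues can then be arbitrarily
large.

Our aim is to remove the second condition entirely and most of the first, for
all $n$ and $k$. Call $V$ \emph{tame} if there is no $x\neq0$ with $V'(x)=0$ such
that the directions of $q$ and of $V'(q)$ tend simultaneously to the direction of
$x$ along some sequence of points $q$. Only isotropic $x$ can violate this
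condition, and every potential becomes tame after a general linear substitution.
We prove the following.
\begin{enumerate}
\item For every integrable potential, tame or not, the solutions of $V'(q)=q$
form a smooth scheme. Thus an isolated multiple Darboux point excludes
integrability (Theorem~\ref{thm:smooth}).
\item For fixed $n$ and $k$, the tame integrable potentials have finitely many
spectra, and their eigenvalues obey an explicit bound (Theorem~\ref{thm:main}).
\item For all $n>2$ and $k>2$ there are integrable potentials with infinitely
many different spectra (Theorem~\ref{thm:counter}). So the conjecture of
\cite{P07} is false, and tameness cannot simply be omitted.
\end{enumerate}
The first statement comes from the higher variational equations. For the second
we combine it with a Lefschetz formula on the graph of the gradient map.

Throughout, $V$ is called integrable if \eqref{eq:ham} has $n$ functionally
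independent commuting first integrals which are meromorphic on $\C^{2n}$. We write
$E$ for the identity matrix and $x\cdot y=\sum x_iy_i$. A vector $x$ is isotropic
if $x\cdot x=0$. The potentials $V(q)$ and $V(Aq)$ are equivalent if
$AA^T=\alpha E$ with $\alpha\neq0$.

Section~\ref{sec:prelim} collects the definitions and the two integrability
criteria that we use. Section~\ref{sec:main} contains the results and their
proofs. Section~\ref{sec:disc} discusses their scope.

\section{Darboux points, Kovalevskaya exponents and higher variational equations}
\label{sec:prelim}

A point $[d]\in\CP^{n-1}$ is a \emph{Darboux point} of $V$ if it has a
representative with $V'(d)=d$. We always use such a representative, which is
unique up to a root of unity of order dividing $k-2$. The set of Darboux points
is denoted by $\cD_V$. A point $[x]$ with $V'(x)=0$ is a \emph{singular point} of
$V$. In \cite{P09a} these are called proper and improper Darboux points,
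respectively.

Euler's identity gives $V''(d)d=(k-1)d$. Let
$\lambda_1(d),\dots,\lambda_{n-1}(d)$ be the eigenvalues of $V''(d)$ on
$\C^n/\C d$. The numbers $\Lambda_i(d)=\lambda_i(d)-1$ are the non-trivial
\emph{Kovalevskaya exponents}. The Darboux point is \emph{simple} if none of them
vanishes, that is, if $V''(d)-E$ is invertible. Otherwise it is \emph{multiple}.
The \emph{spectrum} of $V$ is the unordered list of the unordered tuples
$(\Lambda_1(d),\dots,\Lambda_{n-1}(d))$, $[d]\in\cD_V$. Equivalent potentials have
the same spectrum. A generic potential has
\[
D=\frac{(k-1)^n-1}{k-2}
\]
Darboux points.

\begin{remark}
\label{rem:count}
Theorem~4 of \cite{P07} is phrased as a count of potentials. Its proof counts
spectra, and it is restated in that form in \cite{P09a,P09b}. The distinction is
necessary. The potentials $(q_1^k+\varepsilon q_2^k)/k$, $\varepsilon\neq0$, are
generic and integrable. Their Darboux points with $\Lambda=-1$ are the two axes,
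where $(d\cdot d)^{k-2}$ equals $1$ and $\varepsilon^{-2}$. An equivalence
multiplies these two numbers by a common factor. Hence these potentials fall into
infinitely many equivalence classes.
\end{remark}

A Darboux point gives the solution $q=\varphi(t)d$, $p=\dot\varphi(t)d$, where
$\ddot\varphi=-\varphi^{k-1}$. We take the phase curve
\begin{equation}
\label{eq:curve}
\Gamma:\qquad \dot\varphi^2=\frac2k\,(1-\varphi^k).
\end{equation}
The variational equation along it is $\ddot u=-\varphi^{k-2}V''(d)u$. Its reduction
to hypergeometric equations \cite{Yoshida} leads to the following criterion
\cite{MR}, which does not require $V''(d)$ to be diagonalisable \cite{DM}.

\begin{theorem}
\label{thm:MR}
If $V$ is integrable, then each $\lambda_i(d)$ has one of the following forms,
with $j\in\Z$:
\[
\begin{array}{ll}
\text{any }k: & j+\frac k2\,j(j-1),\qquad \frac{k-1}{2k}+\frac k2\,j(j+1);\\[4pt]
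k=3: & \frac16(1+3j)^2-\frac1{24},\qquad \frac3{32}(1+4j)^2-\frac1{24},\\[4pt]
 & \frac3{50}(1+5j)^2-\frac1{24},\qquad \frac3{50}(2+5j)^2-\frac1{24};\\[4pt]
k=4: & \frac29(1+3j)^2-\frac18;\\[4pt]
k=5: & \frac5{18}(1+3j)^2-\frac9{40},\qquad \frac1{10}(2+5j)^2-\frac9{40}.
\end{array}
\]
\end{theorem}

All these numbers are non-negative, and their denominators divide $L:=7200k$.
Thus, for an integrable potential,
\begin{equation}
\label{eq:arith}
\Lambda_i(d)\geq-1,\qquad L\Lambda_i(d)\in\Z .
\end{equation}
The list contains $\lambda=1$, so it does not exclude multiple Darboux points.
For that we need higher orders.

Let $K_\nu$ be the field generated over the meromorphic functions on $\Gamma$ by
the partial derivatives of order at most $\nu$ of the flow with respect to the
initial conditions, taken along $\Gamma$. It is the Picard--Vessiot extension of
the linearised variational equation of order $\nu$.

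\begin{theorem}[\cite{MRS}]
\label{thm:MRS}
If $V$ is integrable, then for every $\nu$ the differential Galois group of
$K_\nu$ has Abelian identity component.
\end{theorem}

Analytic continuation along a loop $\gamma$ in $\Gamma$ is an element $M_\gamma$ of
this group, and the identity component has finite index. So, for an integrable
potential and any loops $\gamma,\gamma'$, there is $m\geq1$ such that
$M_\gamma^m$ and $M_{\gamma'}^m$ commute on $K_\nu$.

\section{Main result}
\label{sec:main}

We first deal with multiple Darboux points. Near such a point we shall follow an
arc of approximate Darboux points. The first order at which the approximation
fails always produces the same scalar equation, whatever the other eigenvalues
are. This equation is
\begin{equation}
\label{eq:y}
\ddot y+\varphi^{k-2}y=-\varphi^{k-1}.
\end{equation}
As in the planar case \cite{Combot}, the obstruction is a determinant of periods.

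\begin{lemma}
\label{lem:mono}
Let $y$ be a solution of \eqref{eq:y} near the point
$P=(\varphi,\dot\varphi)=(0,\sqrt{2/k})$ of $\Gamma$. There are loops $\gamma_\pm$
based at $P$ such that
$M_{\gamma_+}^mM_{\gamma_-}^my\neq M_{\gamma_-}^mM_{\gamma_+}^my$ for every
$m\geq1$.
\end{lemma}

\begin{proof}
The equation is linear and has no singular point on $\Gamma$, so $y$ continues
along every path. By direct differentiation, the homogeneous equation has the
solutions $\varphi$ and
\[
\psi=\dot\varphi+\frac{k-2}{k}\,\varphi\int\varphi^{k-2}\,\rd t,
\qquad\text{with}\qquad \varphi\dot\psi-\dot\varphi\psi=-\frac2k .
\]
Put $\omega_j(\gamma)=\oint_\gamma\varphi^j\,\rd t$. Then
\[
M_\gamma\varphi=\varphi,\qquad M_\gamma\psi=\psi+a_\gamma\varphi,\qquad
M_\gamma y=y+b_\gamma\psi+c_\gamma\varphi
\]
with constant coefficients, and $a_\gamma=\frac{k-2}{k}\omega_{k-2}(\gamma)$. The
function $\varphi\dot y-\dot\varphi y$ has derivative $-\varphi^k$, and $M_\gamma$
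adds $-2b_\gamma/k$ to it. Hence $b_\gamma=\frac k2\omega_k(\gamma)$. For any two
loops $\gamma_\pm$ it follows that
\begin{equation}
\label{eq:comm}
\bigl(M_{\gamma_+}^mM_{\gamma_-}^m-M_{\gamma_-}^mM_{\gamma_+}^m\bigr)y
=m^2\bigl(a_{\gamma_+}b_{\gamma_-}-a_{\gamma_-}b_{\gamma_+}\bigr)\varphi .
\end{equation}

Let $\zeta=e^{2\pi i/k}$. Along $\gamma_\pm$ let $\varphi$ run on straight segments
from $0$ to $\zeta^{\pm1}$, back to $0$, then to $1$, and back to $0$, with
$\dot\varphi$ changing sign at the two branch points. Since
$\rd t=\rd\varphi/\dot\varphi$,
\[
\omega_j(\gamma_\pm)=2\bigl(\zeta^{\pm(j+1)}-1\bigr)I_j,\qquad
I_j=\sqrt{\frac k2}\int_0^1\frac{x^j\,\rd x}{\sqrt{1-x^k}}>0 .
\]
Therefore
\[
a_{\gamma_+}b_{\gamma_-}-a_{\gamma_-}b_{\gamma_+}
=2(k-2)\,I_{k-2}I_k\,(\zeta-1)^2(\zeta^{-2}-1).
\]
This is non-zero because $k>2$, and \eqref{eq:comm} gives the claim.
\end{proof}

\begin{theorem}
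\label{thm:smooth}
Let $V$ be integrable. Near each of its points $d$, the set
$Z=\{q\in\C^n: V'(q)=q\}$ is a complex submanifold with tangent space
$\ker(V''(d)-E)$. In particular, every isolated Darboux point is simple.
\end{theorem}

\begin{proof}
Put $G(q)=V'(q)-q$ and $B=V''(d)-E$. If $d=0$, then $B=-E$ and there is nothing to
prove, so let $d\neq0$. Choose a projection $\pi$ of $\C^n$ with kernel
$\operatorname{Im}B$. The map $(E-\pi)G$ takes values in $\operatorname{Im}B$, and
its derivative at $d$ is $B$. Its zero set near $d$ is therefore a manifold $Y$
with tangent space $\ker B$. It suffices to show that $G$ vanishes on $Y$ near $d$.

Suppose that it does not. Then there is a holomorphic arc $c(\varepsilon)$ in $Y$
with $c(0)=d$ and
\[
G(c(\varepsilon))=\varepsilon^\nu b+O(\varepsilon^{\nu+1}),\qquad \nu\geq1,\quad b\neq0 .
\]
On $Y$ we have $G=\pi G$, so $b\notin\operatorname{Im}B$. Choose a linear form
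$\ell$ with $\ell B=0$ and $\ell(b)=1$.

Let $t_0$ be the time corresponding to $P$. Let $q(t,\varepsilon)$ be the solution
of $\ddot q=-V'(q)$ with initial data $\varphi(t_0)c(\varepsilon)$,
$\dot\varphi(t_0)c(\varepsilon)$. The difference
$\rho=q(t,\varepsilon)-\varphi(t)c(\varepsilon)$ has zero initial data and vanishes
for $\varepsilon=0$. By homogeneity of $V'$,
\[
\ddot\rho=-\bigl[V'(\varphi c+\rho)-V'(\varphi c)\bigr]-\varphi^{k-1}G(c).
\]
Comparing powers of $\varepsilon$, we obtain
$\rho=\varepsilon^\nu u(t)+O(\varepsilon^{\nu+1})$, where
\[
\ddot u=-\varphi^{k-2}V''(d)u-\varphi^{k-1}b .
\]
Since $\ell V''(d)=\ell$, the function $y=\ell(u)$ solves \eqref{eq:y}.

By the chain rule, the coefficient of $\varepsilon^\nu$ in $q(t,\varepsilon)$ is a
linear combination, with constant coefficients, of derivatives of the flow of
order at most $\nu$. The coefficient of $\varepsilon^\nu$ in
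$\varphi c(\varepsilon)$ lies in the base field. Hence $y\in K_\nu$, and
Lemma~\ref{lem:mono} contradicts Theorem~\ref{thm:MRS}.

Finally, a line through the origin contains finitely many points of $Z$. So if
$[d]$ is an isolated Darboux point, then $d$ is isolated in $Z$, and $\ker B=0$.
\end{proof}

We now turn to singular points. Consider the gradient map
\[
f:\CP^{n-1}\dashrightarrow\CP^{n-1},\qquad f([q])=[V'(q)],
\]
on the set of non-singular points of $V$. Its fixed points there are the Darboux
points, and the eigenvalues of its differential at $[d]$ are the $\lambda_i(d)$.
Let $\cG\subset\CP^{n-1}\times\CP^{n-1}$ be the closure of its graph. This is an
irreducible variety of dimension $n-1$. The potential is \emph{tame} exactly when
$([x],[x])\notin\cG$ for every singular point $[x]$. The next lemma shows how
large this class is.

\begin{lemma}
\label{lem:tame}
\begin{enumerate}
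\item A potential with no isotropic singular point is tame.
\item The non-tame potentials of degree $k$ lie in an algebraic set of
codimension at least two.
\item For every $V\neq0$, the potential $V(Aq)$ is tame for all $A$ in a non-empty
Zariski open subset of $\mathrm{GL}(n,\C)$.
\item A tame potential has finitely many Darboux points.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Suppose that $V'(x)=0$ and $([x],[x])\in\cG$. This point of $\cG$ can be
reached along a holomorphic arc in the graph. So there is an arc $q(\varepsilon)$
with $q(0)=x$ and
\[
V'(q(\varepsilon))=\varepsilon^a\bigl(\beta x+O(\varepsilon)\bigr),\qquad a\geq1,\quad\beta\neq0 .
\]
Euler's identity gives
$kV(q(\varepsilon))=\beta\,(x\cdot x)\,\varepsilon^a+O(\varepsilon^{a+1})$. On the
other hand, $V(x)=0$ and the derivative of $V(q(\varepsilon))$ is
$O(\varepsilon^a)$, so $V(q(\varepsilon))=O(\varepsilon^{a+1})$. Hence $x\cdot x=0$.

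(2) The isotropic points form a projective variety of dimension $n-2$. For each of
them, $V'(x)=0$ imposes $n$ independent linear conditions on $V$. Now apply (1).

(3) Let $\cG_0$ be the part of $\cG$ lying over the singular points. It is closed
and has dimension at most $n-2$. The gradient of $V(Aq)$ is $A^TV'(Aq)$. Hence
this potential fails to be tame exactly when $AA^Tx'\in\C x$ for some
$([x],[x'])\in\cG_0$. For fixed $x,x'\neq0$, the symmetric matrices $S$ with
$Sx'\in\C x$ form a subspace of codimension $n-1$. As $([x],[x'])$ runs over
$\cG_0$, these subspaces fill a proper closed subset of the symmetric matrices.
The claim follows because every invertible symmetric matrix has the form $AA^T$.

(4) By tameness, $\cD_V$ is the whole intersection of $\cG$ with the diagonal, so
it is closed in $\CP^{n-1}$. On this set the equation $V'(q)=\eta(q)q$ defines a
nowhere vanishing section $\eta$ of $\mathcal O(k-2)$. Since $k>2$, the set
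contains no curve.
\end{proof}

For a singular potential, the relations between the exponents involve the polar
degrees
\[
\delta_j=\int_{\cG}h_1^{\,n-1-j}h_2^{\,j},\qquad 0\leq j\leq n-1,
\]
where $h_1,h_2$ are the hyperplane classes of the two factors. The integer
$\delta_j$ counts the non-singular points of a general $j$-dimensional linear
subspace at which $j$ general linear combinations of the $\partial V/\partial q_i$
vanish. By B\'ezout's theorem,
\begin{equation}
\label{eq:bezout}
0\leq\delta_j\leq(k-1)^j .
\end{equation}
The upper bound is attained if the singular locus has codimension greater than
$j$.

The next theorem is a holomorphic Lefschetz formula. For maps without base points
it is due to Ueda \cite{Ueda}, see also \cite{Guillot}. Abate \cite{Abate} gives
index theorems for meromorphic maps, with residues at the base locus, and Stern
\cite{Stern} treats correspondences. We adapt the classical argument to $\cG$.

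\begin{theorem}
\label{thm:rel}
Let $V$ be tame, and let all its Darboux points be simple. Then, identically in
$s$,
\begin{equation}
\label{eq:lef}
\sum_{[d]\in\cD_V}\ \prod_{i=1}^{n-1}\frac{s-\lambda_i(d)}{1-\lambda_i(d)}
=\sum_{j=0}^{n-1}\delta_j\,s^{\,n-1-j}.
\end{equation}
In particular, $V$ has $\sum_j\delta_j\leq D$ Darboux points, and
\begin{equation}
\label{eq:inv}
\sum_{[d]\in\cD_V}\ \sum_{i=1}^{n-1}\frac1{\Lambda_i(d)}
=-\sum_{j=0}^{n-2}(n-1-j)\,\delta_j\ \in\Z .
\end{equation}
\end{theorem}

\begin{proof}
Put $r=n-1$ and $X=\CP^r\times\CP^r$, and let $\Delta\subset X$ be the diagonal.
We use two standard facts \cite{Grothendieck,Hartshorne}.

First, $\Delta$ has a fundamental class $\sigma\in H^r_\Delta(X,\Omega^r_X)$. In
coordinates $(x,x')$, with the same chart on both factors, it is the residue
symbol
\begin{equation}
\label{eq:symbol}
\begin{bmatrix}
(\rd x_1-\rd x_1')\wedge\dots\wedge(\rd x_r-\rd x_r')\\
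x_1-x_1',\ \dots,\ x_r-x_r'
\end{bmatrix}.
\end{equation}
Its image in $H^r(X,\Omega^r_X)$ is the usual class $\sum_jh_1^{r-j}h_2^j$ of the
diagonal.

Second, let $W$ be a smooth projective variety of dimension $r$, and let
$F\subset W$ be finite. Then the composite
$H^r_F(W,\Omega^r_W)\to H^r(W,\Omega^r_W)\simeq\C$ is the sum of the Grothendieck
residues at the points of $F$. The isomorphism is normalised so that the class of
a point has value $1$.

The decomposition $\Omega^r_X=\bigoplus_j\Omega^{r-j}\boxtimes\Omega^j$ splits
$\sigma$ into components $\sigma_j$. Locally, $\sigma_j$ is obtained from
\eqref{eq:symbol} by keeping the terms of the numerator with exactly $j$ factors
$\rd x_i'$. The class $h_1^{r-j}h_2^j$ belongs to the $j$-th summand of
$H^r(X,\Omega^r_X)$, so it is the image of $\sigma_j$.

Let $W\to\cG$ be a resolution of singularities which is an isomorphism over the
graph of $f$, and let $g:W\to X$ be the induced map. By tameness,
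$F=g^{-1}(\Delta)$ is the set of Darboux points, which is finite by
Lemma~\ref{lem:tame}. The image of $g^*\sigma_j\in H^r_F(W,\Omega^r_W)$ in $\C$ is
$\delta_j$.

Near a Darboux point we have $g(x)=(x,f(x))$. There the numerator of
$g^*\sigma_j$ is $(-1)^j\tau_j\,\rd x_1\wedge\dots\wedge\rd x_r$, where $\tau_j$ is
the sum of the principal $j\times j$ minors of the Jacobian matrix of $f$. At
$[d]$ this sum is the $j$-th elementary symmetric function $\tau_j(\lambda(d))$.
The Jacobian determinant of $x-f(x)$ at $[d]$ is $\prod_i(1-\lambda_i(d))\neq0$.
Summing the residues gives
\[
\sum_{[d]\in\cD_V}\frac{(-1)^j\tau_j(\lambda(d))}{\prod_i(1-\lambda_i(d))}=\delta_j .
\]
Multiply by $s^{r-j}$ and sum over $j$ to get \eqref{eq:lef}. Its value at $s=1$,
together with \eqref{eq:bezout}, gives the number of Darboux points. Its
derivative at $s=1$ gives \eqref{eq:inv}.
\end{proof}

We can now state the finiteness theorem. Recall that $L=7200k$, and put
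$N=(n-1)D$.

\begin{theorem}
\label{thm:main}
Let $V$ be a tame integrable potential of degree $k>2$ in $n>1$ variables. Then
$V$ has at most $D$ Darboux points, all of them simple, and its exponents satisfy
\[
L\Lambda_i(d)\in\Z,\qquad -1\leq\Lambda_i(d)\leq(N\cdot L!)^{2^N}.
\]
Hence, for fixed $n$ and $k$, the tame integrable potentials have finitely many
spectra. Moreover, an integrable potential without singular points is generic.
\end{theorem}

The last step of the proof is an effective version of the unit fraction argument
of \cite{MP,P07}. It rests on a classical estimate.

\begin{lemma}
\label{lem:unit}
Let $a_1\leq\dots\leq a_l$ and $Q$ be positive integers, with $l\leq N$ and
$Q\sum_i1/a_i\in\Z$. Then $a_j\leq(NQ)^{2^{j-1}}$ for every $j$.
\end{lemma}

\begin{proof}
The tail $\sum_{i\geq j}1/a_i$ is a positive integer multiple of
$1/(Qa_1\cdots a_{j-1})$, and it is at most $N/a_j$. Thus
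$a_j\leq NQ\,a_1\cdots a_{j-1}$, and the bound follows by induction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The Darboux points are isolated by Lemma~\ref{lem:tame}, hence simple by
Theorem~\ref{thm:smooth}. This already proves the last assertion, because a
potential without singular points is tame.

Theorem~\ref{thm:rel} now applies, so there are at most $D$ Darboux points and at
most $N$ exponents. By \eqref{eq:arith}, the numbers $L\Lambda_i(d)$ are non-zero
integers not less than $-L$. By \eqref{eq:inv}, the sum of their reciprocals lies
in $L^{-1}\Z$. The reciprocals of the negative ones lie in $(L!)^{-1}\Z$. Hence
the sum of the reciprocals of the positive ones also lies in $(L!)^{-1}\Z$, and
Lemma~\ref{lem:unit} with $Q=L!$ gives the bound.
\end{proof}

It remains to see what happens without tameness. For $n=k=3$, Przybylska
\cite{P09b} found a non-generic family whose additional first integrals appeared
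to reach arbitrarily high degree. Prompted by that observation, we give an
explicit infinite series in every degree. Put
\[
z=\frac{q_1+iq_2}{\sqrt2},\qquad w=\frac{q_1-iq_2}{\sqrt2},\qquad
\mu_m=2km^2+(k-2)m .
\]

\begin{theorem}
\label{thm:counter}
Let $n>2$, $k>2$ and $m\geq1$. The potential
\[
V_m=z^{k-1}w+\frac{\mu_m}2\,z^{k-2}q_3^2
\]
is integrable with polynomial first integrals. It has exactly one Darboux point.
This point is simple, and $\mu_m-1$ is one of its exponents. In particular, the
potentials $V_m$ have pairwise different spectra.
\end{theorem}

\begin{proof}
For $n>3$, the variables $q_4,\dots,q_n$ only add the integrals $p_4,\dots,p_n$
and exponents equal to $-1$. So let $n=3$. Then $H=p_zp_w+\frac12p_3^2+V_m$, and
the equations of motion include
\[
\dot z=p_w,\qquad \dot p_w=-z^{k-1},\qquad \ddot q_3=-\mu_mz^{k-2}q_3 .
\]
Thus $I=\frac12p_w^2+\frac1kz^k$ is a first integral. For $j\geq0$, differentiation
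along the flow gives
\[
\frac{\rd^2}{\rd t^2}z^{kj}=2kj(kj-1)\,I\,z^{kj-2}-\mu_j\,z^{kj+k-2}.
\]
Define
\[
\chi=\sum_{j=0}^mc_j\,z^{kj}I^{m-j},\qquad c_0=1,\qquad
c_{j+1}=\frac{(\mu_j-\mu_m)\,c_j}{2k(j+1)(kj+k-1)} .
\]
Then $\ddot\chi=-\mu_mz^{k-2}\chi$. Hence the Wronskian $J=\chi p_3-\dot\chi q_3$ is
a polynomial first integral.

The function $I$ depends only on $z$ and $p_w$. These commute with all the
arguments $z,p_w,q_3,p_3$ of $J$, so $\{I,J\}=0$. The Jacobian determinant of
$(H,I,J)$ with respect to $(p_z,p_w,p_3)$ is $p_w^2\chi$, which is not identically
zero. This proves integrability.

In the coordinates $(z,w,q_3)$ the gradient of $V_m$ is
\[
\Bigl(z^{k-1},\ \ (k-1)z^{k-2}w+\tfrac12(k-2)\mu_mz^{k-3}q_3^2,\ \ \mu_mz^{k-2}q_3\Bigr).
\]
A fixed point of this map with $z=0$ is the origin. If $z\neq0$, then $z^{k-2}=1$,
so $q_3=0$ because $\mu_m\neq1$, and then $w=0$. At this Darboux point the
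Jacobian matrix is $\operatorname{diag}(k-1,k-1,\mu_m)$.
\end{proof}

\section{Discussion and Comments}
\label{sec:disc}

The non-generic potentials form a hypersurface, which contains every potential
with a singular point. By Lemma~\ref{lem:tame}, the potentials left out by
Theorem~\ref{thm:main} have codimension at least two. Moreover, the theorem covers
a dense open part of every $\mathrm{GL}(n,\C)$-orbit, including the orbits of
reducible potentials and of potentials with repeated factors. For $n=2$ these
cases can be handled with the results of \cite{MP,Combot}, so the gain is for
$n>2$.

If a tame potential has only finitely many singular points, then
$\delta_j=(k-1)^j$ for $j\leq n-2$. The right-hand side of \eqref{eq:inv} is then
\[
-\frac{(k-1)^n-n(k-2)-1}{(k-2)^2},
\]
as in the generic case of \cite{P07}, however degenerate the singular points are.
Formula \eqref{eq:lef} can be checked on $V=q_1q_2q_3$. Its polar degrees are
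$1,2,1$, and it has four Darboux points, each with $\lambda_1=\lambda_2=-1$. Both
sides equal $(s+1)^2$.

Theorem~\ref{thm:smooth} is also a non-integrability test in its own right. It
needs neither the order of degeneracy of the Darboux point nor the other
eigenvalues, and it applies to isotropic points and to non-diagonalisable
Hessians. The word ``isolated'' cannot be dropped from its last assertion, as the
radial potentials of even degree show. It also follows that any classification of
generic integrable potentials, such as the one for $n=k=3$ in \cite{P09a}, is
complete for all potentials without singular points.

The potentials $V_m$ fail to be tame at the isotropic singular point
$(z,w,q_3)=(0,1,0)$. Indeed, the gradient at $(\varepsilon,1,0)$ is parallel to
$(\varepsilon,k-1,0)$. For $n=k=3$ this is their only singular point. So a single
isotropic singular point can destroy finiteness, even when all Darboux points are
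simple.

The bound in Theorem~\ref{thm:main} is very crude, and for an actual enumeration
one should use all of \eqref{eq:lef}. Like the proof in \cite{P07}, our argument
counts spectra, and it does not classify the potentials with a given spectrum. By
Remark~\ref{rem:count}, these can form continuous families through rescaling of
orthogonal summands. We have not determined whether, among tame integrable
potentials, all continuous families of inequivalent potentials arise in this way.

\end{document}
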